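\documentclass[10pt]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\trace}{Tr}
\newcommand{\R}{\mathbb R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Palais-Smale sequences for fractional Yamabe type equations]{Pointwise and quantitative behavior of Palais-Smale sequences for fractional Yamabe type equations of every order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.}\ \ Fang and Gonz\'alez decomposed nonnegative Palais-Smale sequences for fractional Yamabe type equations, with $0<\gamma<1$, into a solution, finitely many bubbles and a remainder of vanishing energy. We treat all $\gamma\in(0,n/2)$ and sequences of any sign, and we describe the remainder. One part of it is pointwise negligible against the weak limit and the bubbles, and the other is bounded linearly by the Palais-Smale defect. No coercivity or nondegeneracy is needed. For nonnegative sequences and a positive Green's function we also obtain the optimal rate of convergence, for any number of bubbles, up to a one-bubble term that cannot be omitted. For $0<\gamma<1$ we give an explicit sign condition under which this term vanishes.

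\section{Introduction and statement of results}

Consider the equation $-\Delta u-\lambda u=|u|^{4/(n-2)}u$ with Dirichlet data on a bounded domain of $\R^n$. M. Struwe \cite{S} showed that a Palais-Smale sequence for this problem is, along a subsequence, the sum of a solution, finitely many bubbles and a remainder that tends to zero in energy. The same holds on closed manifolds \cite{DHR}, for nonlinear boundary conditions \cite{A}, for polyharmonic operators \cite{Ma}, and for the Euclidean fractional Laplacian \cite{Ge,PP1,PP2}. Y. Fang and M.d.M. Gonz\'alez \cite[Theorem 1.3]{FaG} proved it for fractional Yamabe type equations on the conformal infinity of an asymptotically hyperbolic manifold, for $\gamma\in(0,1)$ and nonnegative sequences.

Two refinements of Struwe's theorem are known. The first concerns exact solutions, and says that the remainder is \emph{pointwise} small compared with the weak limit and the bubbles. For second order equations this is due to O. Druet, E. Hebey and F. Robert \cite{DHR} for positive solutions. B. Premoselli \cite{Pr} extended it to sign-changing solutions, and to the approximate solutions that arise in a Lyapunov-Schmidt reduction. For polyharmonic equations, Robert \cite{Ro} obtained the upper bound by a sum of bubbles for coercive operators on closed manifolds, and L. Carletti and Premoselli \cite{CP} obtained the pointwise description on domains. All these results concern differential operators.

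The second refinement bounds the energy of the remainder by the defect in the equation. The sharp rates on $\R^n$ were found in \cite{CFM,FiG,DSW} for $\gamma=1$, and by H. Chen, S. Kim and J. Wei \cite{CKW} for all $\gamma\in(0,n/2)$. For the classical Yamabe equation on a manifold, Chen and Kim \cite{CK} treated any number of bubbles when $n\le5$ and one bubble when $n\ge6$, with a nondegenerate weak limit. For the fractional Yamabe problem, see \cite{AB} for the stability of minimizers and \cite{KMW} for the compactness of solutions. In this paper we prove both refinements for fractional Yamabe type equations of every order.

Let $(X^{n+1},g^+)$ be asymptotically hyperbolic with conformal infinity $(M^n,[\hat h])$. Near $M$ write $g^+=\rho_*^{-2}(d\rho_*^2+\hat h+h^{(1)}\rho_*+O(\rho_*^2))$. Fix $\gamma\in(0,n/2)$. Whenever it is defined, the conformal fractional Laplacian $P_\gamma[g^+,\hat h]$ is a real, self-adjoint, classical pseudodifferential operator with principal symbol $|\xi|^{2\gamma}$; see \cite{JS,GZ}. From now on $P$ is \emph{any} operator with these properties on a closed manifold $(M^n,\hat h)$. We write $d$ for the distance (a large constant between different components), and
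$$
a=\frac{n-2\gamma}2,\quad p=\frac{n+2\gamma}{n-2\gamma},\quad 2^*=p+1,\quad 2_*=\frac{p+1}p,\quad f(t)=|t|^{p-1}t.
$$
The norms of $H^\gamma(M)$, $H^{-\gamma}(M)$ and $L^s$ are $\|\cdot\|$, $\|\cdot\|_*$ and $\|\cdot\|_s$. Assume that
$$
Q_\alpha\to Q\quad\text{in }L^q(M)\text{ for some finite }q>\frac n{2\gamma}.
$$
The equation $Pu+Q_\alpha u=f(u)$ has the functional
$$
I_\alpha(u)=\frac12\langle (P+Q_\alpha)u,u\rangle-\frac1{2^*}\int_M|u|^{2^*},
$$
and $I_\infty$ is defined in the same way with $Q$. We call $\{u_\alpha\}\subset H^\gamma(M)$ a Palais-Smale sequence if $I_\alpha(u_\alpha)$ is bounded and the defect $\Gamma_\alpha=\|DI_\alpha(u_\alpha)\|_*$ tends to zero.

Let $L=P+Q$, let $\Pi$ be the $L^2$ projection onto $\ker L$, and let $G$ be the kernel of $\cG=(L+\Pi)^{-1}$. The limit equation on $\R^n$ is
\begin{equation}\label{limit}
(-\Delta)^\gamma U=f(U),\qquad U\in\dot H^\gamma(\R^n).
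\end{equation}
By \cite{CLO,Li}, its nonnegative nontrivial solutions are the translates and dilates of one function $\cU(z)=c_*(1+|z|^2)^{-a}$. Fix a small $r_0>0$ and a smooth cutoff $0\le\eta\le1$, equal to $1$ on $[0,r_0]$ and to $0$ on $[2r_0,\infty)$. For $x\in M$ and $0<\mu\le1$, identify $T_xM$ with $\R^n$ by an orthonormal basis and set
$$
[U]_{x,\mu}(y)=\eta(d(x,y))\,\mu^{-a}U\Big(\frac{\exp_x^{-1}y}\mu\Big),\qquad
B_{x,\mu}(y)=\Big(\frac{\mu}{\mu^2+d(x,y)^2}\Big)^a.
$$
The interaction of two pairs $(x_i,\mu_i)$ and $(x_j,\mu_j)$ is measured by
$$
\eps_{ij}=\Big(\frac{\mu_i}{\mu_j}+\frac{\mu_j}{\mu_i}+\frac{d(x_i,x_j)^2}{\mu_i\mu_j}\Big)^{-a}.
$$
The points $x_j$ and the scales $\mu_j$ below depend on $\alpha$. We omit this index from them and from the objects built from them.

\begin{theorem}\label{main1}
Let $0<\gamma<n/2$ and let $\{u_\alpha\}$ be a Palais-Smale sequence, of any sign. Up to a subsequence, there are a continuous solution $u^0$ of $Lu^0=f(u^0)$, an integer $m\ge0$, nontrivial solutions $U^1,\dots,U^m$ of \eqref{limit}, convergent points $x_j$ and scales $\mu_j\to0$ such that:
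\begin{itemize}
\item[(1)] $\eps_{ij}\to0$ for $i\ne j$;
\item[(2)] $\|u_\alpha-u^0-\sum_j[U^j]_{x_j,\mu_j}\|\to0$;
\item[(3)] $I_\alpha(u_\alpha)\to I_\infty(u^0)+\frac\gamma n\sum_j\int_{\R^n}|U^j|^{2^*}$;
\item[(4)] with $V_j=\cG f([U^j]_{x_j,\mu_j})$ and $k_\alpha=\Pi(u_\alpha-u^0)$, we have
$$
u_\alpha=u^0+k_\alpha+\sum_{j=1}^mV_j+r_\alpha+s_\alpha,
$$
where $r_\alpha,s_\alpha\in H^\gamma(M)$ satisfy
$$
|r_\alpha|\le o(1)\Big(\|u^0\|_\infty+\|k_\alpha\|_\infty+\sum_{j=1}^mB_{x_j,\mu_j}\Big)\ \text{ on }M,\qquad \|s_\alpha\|\le C\,\Gamma_\alpha,
$$
and $C$ depends only on $(M,\hat h)$ and $L$;
\item[(5)] if $u_\alpha\ge0$, then $u^0\ge0$ and we can take $U^j=\cU$ for all $j$.
\end{itemize}
\end{theorem}

\begin{remark}
(i) In \cite{FaG} the problem is posed on $X$, through the extension of \cite{CG,GQ}. The weighted energy of the extension of $u$ is a positive multiple of $\langle(P_\gamma-P_\gamma(1))u,u\rangle$. So the traces of a Palais-Smale sequence of \cite{FaG} form, up to a constant factor, a Palais-Smale sequence in our sense. The potentials there are bounded and converge in $L^2$, hence in every $L^q$.

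(ii) Parts (1)--(3) and (5) extend the theorem of \cite{FaG} by known methods. The main new assertion is (4). For exact solutions $s_\alpha=0$, and (4) is the pointwise theory of \cite{DHR,Pr} for all real orders. The pointwise shape of $V_j$ is given in Lemma \ref{rescale}.

(iii) The power of $\Gamma_\alpha$ is optimal. Take $Q_\alpha=Q$ and $u_\alpha=u^0+t_\alpha[\phi]_{x,\mu}$, where $0\ne\phi\in C_c^\infty(\R^n)$, $t_\alpha\to0$ and $\mu^a=o(t_\alpha)$. Then $\Gamma_\alpha\le Ct_\alpha$, while every bounded $r_\alpha$ leaves $\|s_\alpha\|_{2^*}\ge ct_\alpha$.
\end{remark}

We turn to the rate of convergence for nonnegative sequences. Here we assume
\begin{equation}\label{H}
Q_\alpha=Q,\qquad \ker L=\{0\},\qquad G>0.
\end{equation}
The first condition only amounts to replacing $\Gamma_\alpha$ by $\Gamma_\alpha+\|Q_\alpha-Q\|_{n/2\gamma}$. The last one is the strong maximum principle for $L$.

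Let $Z_l=\partial_l\cU$ for $1\le l\le n$. Let $Z_0$ be the positive multiple of $\partial_\lambda|_{\lambda=1}\lambda^{-a}\cU(\cdot/\lambda)$ for which $\int f'(\cU)Z_0^2=\int f'(\cU)Z_0$. Put $\beta=[\cU]_{x,\mu}$ and $\varphi_l=\mu^{-2\gamma}[f'(\cU)Z_l]_{x,\mu}$. By Lemma \ref{corrected}, for small $\mu$ there are a unique $\cV=\cV_{x,\mu}$ near $\beta$ and numbers $\kappa_l=\kappa_l(x,\mu)$ with
\begin{equation}\label{defV}
L\cV=f(\cV)-\sum_{l=0}^n\kappa_l\varphi_l,\qquad \int_M(\cV-\beta)\varphi_l=0\quad(0\le l\le n).
\end{equation}
Thus $\cV$ is the bubble adapted to $L$, and $\kappa_0$ is the force acting on its scale. Let $\Pi_0$ be the $L^2$ projection onto $\ker(L-f'(u^0))$. We call $u^0$ nondegenerate if $\Pi_0=0$; this includes $u^0=0$. Finally, for small $t$ set
$$
\zeta(t)=t\ \ (n<6\gamma),\qquad \zeta(t)=t|\log t|^{1/2}\ \ (n=6\gamma),\qquad \zeta(t)=t^{p/2}\ \ (n>6\gamma).
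$$
This is the Euclidean rate of \cite{DSW,CKW}.

\begin{theorem}\label{main2}
Let $0<\gamma<n/2$, assume \eqref{H}, and fix $\theta\in[0,1)$. Let $\{u_\alpha\ge0\}$ be a Palais-Smale sequence. The parameters in Theorem \ref{main1}, with $U^j=\cU$, can be chosen so that, with
$$
\Lambda_\alpha=\Gamma_\alpha+\sum_{j=1}^m\max\big\{0,\,-\kappa_0(x_j,\mu_j)-\theta u^0(x_j)\mu_j^a\big\}
$$
and $C$ independent of $\alpha$,
\begin{gather}
\sum_{i\ne j}\eps_{ij}+\|u^0\|_\infty\sum_j\mu_j^a+\sum_{j,l}|\kappa_l(x_j,\mu_j)|\le C\Lambda_\alpha,\label{rate1}\\
\Big\|u_\alpha-w_\alpha-\sum_j\cV_{x_j,\mu_j}\Big\|\le C\zeta(\Lambda_\alpha).\label{rate2}
\end{gather}
Here $w_\alpha=u^0$ if $u^0$ is nondegenerate. In general $w_\alpha$ is the solution near $u^0$ of $Lw-f(w)=\Pi_0(u_\alpha-w)$. It lies on a fixed finite-dimensional manifold and tends to $u^0$ uniformly.

The function $\zeta$ is optimal for every $L$ satisfying \eqref{H} and every nondegenerate solution $u^0\ge0$. Namely, there is a positive Palais-Smale sequence with weak limit $u^0$ and $m=2$ such that, for every choice of the parameters, $0<\Lambda_\alpha\le C\Gamma_\alpha$ and the left side of \eqref{rate2} is at least $c\,\zeta(\Gamma_\alpha)$.
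\end{theorem}

So the problem for any number of bubbles is reduced to a sign for one bubble. We compute this sign in the range considered in \cite{FaG}. Define $\Phi$ and $\sigma$ by
$$
\begin{array}{l|c|c}
 &\Phi&\sigma(\mu)\\ \hline
u^0\ne0,\ n<6\gamma& u^0&\mu^a\\
u^0\ne0,\ n=6\gamma&2u^0-Q&\mu^{2\gamma}\\
u^0\ne0,\ n>6\gamma,\ \text{ or }\ u^0=0,\ n>4\gamma&-Q&\mu^{2\gamma}\\
u^0=0,\ n=4\gamma&-Q&\mu^{2\gamma}|\log\mu|\\
u^0=0,\ n<4\gamma&\mathfrak m&\mu^{n-2\gamma}
\end{array}
$$
where the mass $\mathfrak m$ is the constant term of $G$ at the diagonal; see \eqref{Gexp}.

\begin{theorem}\label{main3}
Let $n\ge3$, $0<\gamma<1$ and $P=P_\gamma[g^+,\hat h]$, with $\trace_{\hat h}h^{(1)}=0$ if $\gamma\ge1/2$. Let $Q$ be continuous and assume \eqref{H}.
\begin{itemize}
\item[(1)] Suppose in Theorem \ref{main2} that $\Phi>0$ at the limits of the points $x_j$. Then
$$
\sum_{i\ne j}\eps_{ij}+\sum_j\sigma(\mu_j)\le C\Gamma_\alpha,\qquad
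\Big\|u_\alpha-w_\alpha-\sum_j\cV_{x_j,\mu_j}\Big\|\le C\zeta(\Gamma_\alpha).
$$
If $\gamma\le1/2$ or $h^{(1)}=0$, one can replace $\cV_{x_j,\mu_j}$ by $V_j$.
\item[(2)] Let $u^0\ge0$ be a nondegenerate solution, and exclude the last line of the table. If $\Phi(x_0)\le0$, the first inequality fails for a positive Palais-Smale sequence with weak limit $u^0$ that concentrates at $x_0$. If $\Phi(x_0)<0$ and $n\ge6\gamma$, the second one fails too.
\end{itemize}
\end{theorem}

Part (2) shows that the extra term in $\Lambda_\alpha$ cannot be dropped. Part (1) applies, for example, to the fractional Yamabe equation itself when $u^0\ne0$ and $n<6\gamma$. Sign conditions of this kind go back to Druet \cite{Dr} for $\gamma=1$. We do not determine the sign of $\kappa_0$ when $\gamma\ge1$, or at points where $\Phi$ vanishes.

Section 2 collects estimates for Green's functions and bubbles. In Section 3 we extract the bubbles, split the remainder by a truncation argument, and construct $\cV_{x,\mu}$. The theorems are proved in Section 4. The Appendix contains the expansion of $\kappa_l$.

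\section{Preliminary Results}

We write $A\lesssim A'$ for $A\le CA'$ with $C$ independent of $\alpha$, $x$ and $\mu$, and $A\approx A'$ for a two-sided bound. Note that $ap=a+2\gamma=n-a=n/2_*$. With $\rho=\mu+d(x,\cdot)$ we have $B=B_{x,\mu}\approx\mu^a\rho^{-2a}$. Let
$$
\cI g(y)=\int_Md(y,y')^{-2a}g(y')\,dy'.
$$
We freely use the Hardy-Littlewood-Sobolev inequality and the embeddings $H^\gamma\subset L^{2^*}$ and $L^{2_*}\subset H^{-\gamma}$. Splitting the integral at $d(y,y')=\rho(y)/2$ gives
\begin{equation}\label{conv}
\int_Md(y,y')^{-s}\rho(y')^{-t}\,dy'\lesssim\mu^{n-t}\rho(y)^{-s}\qquad(0\le s<n<t).
\end{equation}

\begin{lemma}\label{potential}
\begin{itemize}
\item[(i)] There is $\vartheta>0$ such that $|F|\lesssim B^p$ implies $\cI|F|\lesssim\|F\|_{2_*}^\vartheta B$. In particular $\cI(B^p)\lesssim B$.
\item[(ii)] For $g\in L^q$ we have $\cI|g|\lesssim\|g\|_q$ and $\cI(|g|B)\lesssim\|g\|_qB$.
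\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $1/t=1-\vartheta/2_*$, with $\vartheta$ so small that $2at<n<2ap(1-\vartheta)t$. Since $|F|\lesssim|F|^\vartheta B^{p(1-\vartheta)}$, H\"older's inequality and \eqref{conv} give
$$
\cI|F|\lesssim\|F\|_{2_*}^\vartheta\,\mu^{n/t-ap(1-\vartheta)}\rho^{-2a}=\|F\|_{2_*}^\vartheta\,\mu^a\rho^{-2a}.
$$
(ii) The first bound is H\"older's inequality. From $\rho(y)\le d(y,y')+\rho(y')$ we get
$$
d(y,y')^{-2a}B(y')\lesssim B(y)\big(d(y,y')^{-2a}+d(x,y')^{-2a}\big),
$$
so the second bound follows from the first.
\end{proof}

The next lemma is the argument of Brezis and Kato \cite{BK} in integral form.

\begin{lemma}\label{regular}
Let $\mathcal K$ have a kernel that is continuous off the diagonal and is $O(d^{-2a})$. Suppose that $v\in L^{2^*}$ and $v=\mathcal K(Av)+g$, where $g$ is continuous and $|A|\le C(|v|^{p-1}+|Q|+1)$. Then $v$ is continuous.
\end{lemma}

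\begin{proof}
Fix $t\in(2^*,\infty)$. Since $A\in L^{n/2\gamma}$, for large $k$ the operator $T\phi=C\cI(|A|1_{\{|v|>k\}}\phi)$ is a contraction on both $L^{2^*}$ and $L^t$. Now $|v|\le T|v|+Ck\,\cI|A|+|g|$, and $\cI|A|\in L^t$. Iterating gives $v\in L^t$. As $t$ is arbitrary, $Av\in L^s$ for some $s>n/2\gamma$. So $\mathcal K(Av)$ is continuous.
\end{proof}

Let $c_0|z|^{-2a}$ be the kernel of $(-\Delta)^{-\gamma}$ on $\R^n$. Stereographic projection turns \eqref{limit} into an equation of the above type on the sphere for $(1+|z|^2)^aU$. Hence every solution of \eqref{limit} satisfies
\begin{equation}\label{decay}
|U|\le C(1+|z|^2)^{-a},\qquad \lim_{|z|\to\infty}|z|^{2a}U(z)=\lambda_U:=c_0\int f(U).
\end{equation}

\begin{lemma}\label{green}
The elements of $\ker L$ and the solutions of $Lu=f(u)$ are continuous. The function $\Theta=c_0^{-1}d^{2a}G$ extends continuously to $M\times M$, with $\Theta=1$ on the diagonal. In particular $|\cG g|\lesssim\cI|g|$.
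\end{lemma}

\begin{proof}
Let $\Pi_P$ be the projection onto $\ker P$. The operator $E=(P+\Pi_P)^{-1}$ is classical with principal symbol $|\xi|^{-2\gamma}$. So its kernel is smooth off the diagonal and equals $(c_0+o(1))d^{-2a}$ as $d\to0$. Lemma \ref{regular} with $\mathcal K=E$ gives the first assertion.

Multiplication by $Q$ is compact from $H^\gamma$ to $H^{-\gamma}$. Hence $L$ is Fredholm and $L+\Pi$ is an isomorphism. The operator $T=E(\Pi_P-\Pi-Q)$ is compact on $C(M)$. If $v=Tv$, then $v\in H^\gamma$ and $(L+\Pi)v=0$. So $1-T$ is invertible on $C(M)$, and
\begin{equation}\label{neumann}
\cG=\sum_{k<N}T^kE+(1-T)^{-1}T^NE .
\end{equation}
Fix $0<\delta<2\gamma-n/q$ with $2a/\delta\notin\mathbb N$. Take a kernel that is continuous off the diagonal and is $O(d^{-s})$, with $s\le2a$. By H\"older's inequality, $T$ maps it to a kernel of the same kind that is $O(d^{\delta-s})$ if $s>\delta$, and to a continuous kernel if $s<\delta$. So for large $N$ the last term of \eqref{neumann} has a continuous kernel, and the terms with $k\ge1$ are $o(d^{-2a})$.
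\end{proof}

A \emph{frame} is a sequence $(x,\mu)$ with $\mu\to0$, together with orthonormal bases of $T_xM$. In a given frame we write $[U]=[U]_{x,\mu}$. Since $\gamma<n/2$, scaling gives $\|[U]\|\lesssim\|U\|_{\dot H^\gamma}$, and $[U]\rightharpoonup0$. If $v_\alpha$ is bounded in $H^\gamma$, the functions $\mu^a\eta(\mu|z|)v_\alpha(\exp_x\mu z)$ are bounded in $\dot H^\gamma(\R^n)$. A subsequence converges weakly, and strongly in $L^s_{loc}$ for $s<2^*$. We call its limit a \emph{profile} of $v_\alpha$. A limit that holds along every frame is uniform in $x$.

\begin{lemma}\label{rescale}
In every frame the following hold.
\begin{itemize}
\item[(i)] If $g\in L^{2_*}(\R^n)$ and $\phi=(-\Delta)^{-\gamma}g$, then $\|(L+\Pi)[\phi]-\mu^{-2\gamma}[g]\|_*\to0$.
\item[(ii)] If $U$ solves \eqref{limit} and $V=\cG f([U])$, then $\|V-[U]\|\to0$ and, uniformly on $M$,
$$
V=\Theta(\cdot,x)\Big([U]+\big(1-\eta(d(x,\cdot))\big)\lambda_UB\Big)+o(B).
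$$
For $U=\cU$ this reads $V=(c_*\Theta(\cdot,x)+o(1))B$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $g_\alpha=\mu^{-2\gamma}[g]$ and $v=[\phi]-\cG g_\alpha$. Since $v\rightharpoonup0$, G\aa rding's inequality gives
$$
c\|v\|^2\le\langle(L+\Pi)v,v\rangle+o(1)=\langle P[\phi],[\phi]\rangle-2\int g_\alpha[\phi]+\int g_\alpha\cG g_\alpha+o(1).
$$
We claim that each of the three pairings tends to $\int g\phi=\|\phi\|_{\dot H^\gamma}^2$. For the last two this follows by dominated convergence and Lemma \ref{green}. For the first, by density it suffices to take $\phi\in C_c^\infty$. The full symbol $\mathfrak p$ of $P$ in normal coordinates at $x$ satisfies $\mu^{2\gamma}\mathfrak p(\mu z,\xi/\mu)\to|\xi|^{2\gamma}$, with the bound $C(1+|\xi|)^{2\gamma}$. So dominated convergence applies again.

(ii) The first assertion follows from (i), as $f([U])-\mu^{-2\gamma}[f(U)]\to0$ in $L^{2_*}$. For the second, take any sequence of points $y$. Let $\delta\to0$ so slowly that $B^p=o(\mu^a)$ outside the ball of radius $\delta$ about $x$. The exterior of this ball contributes $o(\mu^a)=o(B(y))$ to $V(y)$. If $d(x,y)\to0$, then on the ball $G(y,y')\,dy'$ is $1+o(1)$ times the Euclidean kernel and measure. Hence $V(y)=[U](y)+o(B(y))$. If $d(x,y)$ stays away from zero, then $V(y)=\mu^a(G(y,x)\int f(U)+o(1))$, and \eqref{decay} gives the formula.
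\end{proof}

The following interaction estimates are well known on $\R^n$; compare \cite{Ba,FiG,DSW,CKW}.

\begin{lemma}\label{interact}
Let $B_i=B_{x_i,\mu_i}$, $\rho_i=\mu_i+d(x_i,\cdot)$, $\eps=\eps_{12}$ and $D=\mu_1+\mu_2+d(x_1,x_2)$.
\begin{itemize}
\item[(i)] If $s>t>0$ and $s+t=2^*$, then for $K\ge1$
$$
\int_{\{\rho_1\ge K\mu_1\}}B_1^sB_2^t\lesssim\eps^t\Big(\frac1K+\frac{\mu_1}D\Big)^{a(s-t)}.
$$
In particular $\int_MB_1^sB_2^t\lesssim\eps^t$.
\item[(ii)] If $|g|\lesssim\max(B_1,B_2)^{p-1}\min(B_1,B_2)$, then $\|g\|_*\lesssim\zeta(\eps)$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\eps\approx(\mu_1\mu_2/D^2)^a$. On $\{\rho_2\ge\rho_1\}$ we have $\rho_2\gtrsim D+\rho_1$, and so
\begin{equation}\label{near1}
B_2\lesssim\eps\mu_1^{-a}(1+\rho_1/D)^{-2a}.
\end{equation}
The symmetric bound holds on $\{\rho_1\ge\rho_2\}$.

(i) Here $2at<n<2as$ and $n=a(s+t)$. The first region contributes $O(\eps^tK^{n-2as})$. The second contributes at most $C\mu_1^{as}\mu_2^{at}\int(D+\rho_2)^{-2as}\rho_2^{-2at}\lesssim\mu_1^{as}\mu_2^{at}D^{-n}$. These are the two stated terms.

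(ii) For $p>2$ apply (i) to $\|g\|_{2_*}$. For $p\le2$, by symmetry we may assume that $g$ is supported in $\{\rho_2\ge\rho_1\}$. Put $r=\rho_1/\mu_1$ and $K=\eps^{-1/2a}$.

If $p<2$, then \eqref{near1} bounds $\mu_1^{ap}|g|$ by $C\eps r^{-4\gamma}$ for $r\le K$, and by $C\eps^{p-1}r^{-2a}$ for $r\ge K$. As $4\gamma<n/2_*<2a$, we get $\|g\|_{2_*}\lesssim\eps K^{a-2\gamma}=\eps^{p/2}$.

If $p=2$, then $n=6\gamma$ and $|g|\lesssim\eps\rho_1^{-4\gamma}(1+\rho_1/D)^{-2a}$. Hardy's inequality $\int\rho_1^{-2\gamma}v^2\lesssim\|v\|^2$ gives
$$
\|g\|_*^2\lesssim\int\rho_1^{2\gamma}g^2\lesssim\eps^2\log(2+D/\mu_1)\lesssim\eps^2|\log\eps|.\qedhere
$$
\end{proof}

Given $u^0$ and $m$ frames, we set $B_0=\|u^0\|_\infty$, $\eps_{0j}=B_0\mu_j^a$ and
$$
\eps=\sum_{0\le i<j\le m}\eps_{ij},\qquad J=\sum_{0\le i<j\le m}\max(B_i,B_j)^{p-1}\min(B_i,B_j).
$$
A positive constant is comparable to $B_{x,1}$, so Lemma \ref{interact} also applies to the index $0$. The frames are \emph{non-interfering} if $\eps\to0$. Expanding about the term with the largest $B_j$, we see that
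\begin{equation}\label{J1}
\Big|f\Big(\sum_{j=0}^m v_j\Big)-\sum_{j=0}^m f(v_j)\Big|\lesssim J\qquad\text{whenever }|v_j|\lesssim B_j.
\end{equation}
Lemma \ref{interact}(i) gives, for $i\ne j$,
\begin{equation}\label{J2}
\|J\|_{2_*}\lesssim\eps^t\ \ \big(0<t<\min(1,\tfrac p2)\big),\qquad\|\min(B_i,B_j)\|_{2^*}\lesssim\eps^s\ \ \big(0<s<\tfrac12\big).
\end{equation}

\section{The Bubble Arguments}

We first obtain the decomposition in energy. Concentration is detected by a Morrey norm, as in \cite{PP1}.

\begin{lemma}\label{energy}
Assertions (1), (2), (3) and (5) of Theorem \ref{main1} hold.
\end{lemma}

\begin{proof}
{\bf Step 1.} The weak limit. We have
\begin{equation}\label{level}
I_\alpha(u_\alpha)=\frac\gamma n\|u_\alpha\|_{2^*}^{2^*}+o(\|u_\alpha\|).
\end{equation}
By G\aa rding's and H\"older's inequalities, $\|u_\alpha\|^2\lesssim\|u_\alpha\|_{2^*}^{2^*}+\|u_\alpha\|_{2^*}^2+o(\|u_\alpha\|)$. So $u_\alpha$ is bounded, and $Lu_\alpha-f(u_\alpha)\to0$ in $H^{-\gamma}$. A subsequence converges weakly to a solution $u^0$.

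{\bf Step 2.} The profiles. Let $U$ be a profile of $u_\alpha$. Testing with the function $[\phi]$ of Lemma \ref{rescale}(i) gives $\int Ug=\int f(U)(-\Delta)^{-\gamma}g$ for all $g\in L^{2_*}$. So $U$ solves \eqref{limit}, and by Sobolev's inequality either $U=0$ or $\|U\|_{2^*}\ge c>0$. If $u_\alpha\ge0$ and $U\ne0$, we move and dilate the frame so that $U=\cU$.

Suppose that $U^1,\dots,U^m$ are nonzero profiles in non-interfering frames. Write $[U^j]$ for $[U^j]_{x_j,\mu_j}$, and let $g_\alpha=\sum f([U^j])$. By \eqref{decay} and \eqref{J2}, both $\int u_\alpha g_\alpha$ and $\|g_\alpha\|_{2_*}^{2_*}$ tend to $\sum\|U^j\|_{2^*}^{2^*}$. By H\"older's inequality this sum is at most $\sup\|u_\alpha\|_{2^*}^{2^*}$, so $m$ is bounded. We add frames one at a time, passing to subsequences, until no subsequence admits a further one. We may also assume that the points $x_j$ converge.

Let $v_\alpha=u_\alpha-u^0-\sum[U^j]$. All profiles of $v_\alpha$ vanish. Indeed, $u^0$ has only zero profiles, and by Lemma \ref{interact}(i) so does $[U^j]$ in any frame that does not interfere with the $j$-th. This settles the $m$ chosen frames and, by maximality, the frames that interfere with none of them. For any other frame, along a subsequence the transition maps to some chosen frame converge in $C^1_{loc}$ to a similarity of $\R^n$. So the profile is again zero.

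{\bf Step 3.} Strong convergence. Let
$$
N_\alpha=\sup_{x\in M,\,r>0}r^{-a}\int_{\{d(x,\cdot)<r\}}|v_\alpha|^p .
$$
Then $N_\alpha\to0$. For radii tending to zero this follows from Step 2, and for the other radii from Rellich's theorem. We now use Hedberg's argument \cite{He}. Let $\mathcal M$ be the maximal operator. Summing over dyadic annuli gives $\cI|v_\alpha|^p\lesssim r^{2\gamma}\mathcal M|v_\alpha|^p+r^{-a}N_\alpha$ for every $r>0$. Optimizing in $r$, we find
$$
\cI|v_\alpha|^p\lesssim N_\alpha^{1-1/p}\big(\mathcal M|v_\alpha|^p\big)^{1/p}\to0\quad\text{in }L^{2^*}.
$$
By Lemma \ref{rescale}, $(L+\Pi)v_\alpha=F_\alpha+o(1)$ in $H^{-\gamma}$, where
\begin{equation}\label{defF}
F_\alpha=f(u_\alpha)-f(u^0)-\sum_jf([U^j])
\end{equation}
is bounded in $L^{2_*}$. Pairing with $\cG f(v_\alpha)$, which is bounded in $H^\gamma$, gives
$$
\|v_\alpha\|_{2^*}^{2^*}\lesssim\big\|\cI|v_\alpha|^p\big\|_{2^*}+o(1)\to0.
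$$
Now \eqref{J1} and \eqref{J2} yield $F_\alpha\to0$ in $L^{2_*}$. Therefore $\|v_\alpha\|\to0$. Assertion (3) follows from \eqref{level} and \eqref{J2}.
\end{proof}

The next proposition is the key to the pointwise estimates. We cut the source of the remainder in two, according to whether the remainder is below or above the sum of the bubbles. No analysis of the bubble tree or of the linearized operator is needed.

\begin{proposition}\label{split}
Let $u^0$ solve $Lu^0=f(u^0)$, let $U^j$ solve \eqref{limit}, and let $u_\alpha$ satisfy (1) and (2) of Theorem \ref{main1}. Suppose that $DI_\alpha(u_\alpha)=e'_\alpha+e''_\alpha$ with $|e''_\alpha|\le o(1)\sum_{j\ge1}B_j^p$. Then (4) holds for large $\alpha$, with $\|e'_\alpha\|_*$ in place of $\Gamma_\alpha$.
\end{proposition}

\begin{proof}
Put $b=\|u^0\|_\infty+\|k_\alpha\|_\infty$, $W=b+\sum_{j\ge1}B_j$ and $R=u_\alpha-u^0-k_\alpha-\sum V_j$. As $\ker L$ is finite-dimensional, $k_\alpha\to0$ uniformly and in $H^\gamma$. By Lemma \ref{rescale}, $\|R\|\to0$ and $|u_\alpha-R|\lesssim W$. The function $F_\alpha$ of \eqref{defF} tends to zero in $L^{2_*}$ by \eqref{J1} and \eqref{J2}. Since $(L+\Pi)k_\alpha=k_\alpha$,
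$$
R=\cG(\tilde F+e'_\alpha+e''_\alpha),\qquad\tilde F=F_\alpha+(Q-Q_\alpha)u_\alpha .
$$
Let $\Omega=\{|R|\le W\}$ and define
$$
r_\alpha=\cG(\tilde F1_\Omega+e''_\alpha),\qquad s_\alpha=\cG(\tilde F1_{M\setminus\Omega}+e'_\alpha).
$$

On $\Omega$ we have $|u_\alpha|\lesssim W$, and therefore
$$
|\tilde F|1_\Omega\lesssim\min(|F_\alpha|,b^p)+\sum_{j\ge1}\min(|F_\alpha|,B_j^p)+|Q-Q_\alpha|W .
$$
The first term has $L^q$ norm $o(b)$. If $u^0\ne0$ this holds because the term is bounded and tends to zero in measure. If $u^0=0$ it holds because $b\to0$ and $p>1$. Lemma \ref{potential}, applied to each term and to $e''_\alpha$, now gives $|r_\alpha|\le o(1)W$.

On $M\setminus\Omega$ it follows that $|r_\alpha|\le|R|/2$ for large $\alpha$, and hence $|R|\le2|s_\alpha|$. On this set we also have $|u_\alpha|+W\lesssim|R|$. Thus
$$
|\tilde F|1_{M\setminus\Omega}\lesssim\big(|R|^{p-1}+|Q-Q_\alpha|\big)|s_\alpha| .
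$$
The factor in parentheses tends to zero in $L^{n/2\gamma}$. So $\|s_\alpha\|\le o(1)\|s_\alpha\|+\|\cG e'_\alpha\|$, which gives $\|s_\alpha\|\le2\|\cG e'_\alpha\|$.
\end{proof}

In the rest of this section we assume \eqref{H}, so that $\Theta\approx1$. We set up a Lyapunov-Schmidt reduction of the usual kind; compare \cite{Ba,DSW,CK}. We use the nondegeneracy of $\cU$: the kernel of $(-\Delta)^\gamma-f'(\cU)$ in $\dot H^\gamma(\R^n)$ is spanned by $Z_0,\dots,Z_n$. See \cite{DPS} for $\gamma<1$ and \cite[Appendix A]{CKW} in general. By symmetry $\int f'(\cU)Z_kZ_l=\nu_l\delta_{kl}$ with $\nu_l>0$. An index $j$ on $\beta$, $\varphi_l$, $\cV$ or $\kappa_l$ refers to the $j$-th frame.

\begin{lemma}\label{linear}
Fix a solution $u^0$ and $m$ non-interfering frames. Suppose that $S-u^0-\sum\beta_j\to0$ in $L^{2^*}$. For large $\alpha$, the map
$$
(R,c)\mapsto\Big((L+\Pi_0-f'(S))R+\sum c_{j,l}\varphi_{j,l},\ \Big(\int R\varphi_{j,l}\Big)_{j,l}\Big)
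$$
from $H^\gamma\times\R^{m(n+1)}$ to $H^{-\gamma}\times\R^{m(n+1)}$ has a uniformly bounded inverse.
\end{lemma}

\begin{proof}
The map is Fredholm of index zero. So it suffices to exclude a subsequence with $\|R\|+|c|=1$ whose images tend to zero. By \eqref{J2},
\begin{equation}\label{fprime}
f'(S)-f'(u^0)-\sum f'(\beta_j)\to0\quad\text{in }L^{n/2\gamma}.
\end{equation}
The weak limit of $R$ lies in the kernel of $L+\Pi_0-f'(u^0)$, which is trivial. By Lemma \ref{rescale}(i), the profile $R^j$ in the $j$-th frame satisfies
$$
(-\Delta)^\gamma R^j-f'(\cU)R^j+\sum_l(\lim c_{j,l})f'(\cU)Z_l=0,\qquad\int f'(\cU)Z_lR^j=0.
$$
Testing with $Z_l$ gives $c\to0$, and then $R^j=0$ by nondegeneracy. Local strong convergence, together with $f'(\cU)\in L^{n/2\gamma}$, shows that $f'(\beta_j)R\to0$ and $f'(u^0)R\to0$ in $L^{2_*}$. By \eqref{fprime}, $LR\to0$. Hence $R\to0$, a contradiction.
\end{proof}

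The nonlinear term $N(R)=f(S+R)-f(S)-f'(S)R$ satisfies, on the unit ball,
\begin{equation}\label{N}
\|N(R)-N(R')\|_{2_*}\lesssim(\|R\|+\|R'\|)^{\min(1,p-1)}\|R-R'\| .
\end{equation}
Suppose in Lemma \ref{linear} that $\Pi_0=0$, $S\in H^\gamma$ and $\|LS-f(S)\|_*\to0$. The contraction principle then gives a unique $R$ in a fixed small ball, and unique numbers $c_{j,l}$, with
\begin{equation}\label{LS}
L(S+R)=f(S+R)-\sum c_{j,l}\varphi_{j,l},\qquad\int R\varphi_{j,l}=0.
\end{equation}
Moreover $\|R\|+|c|\to0$.

\begin{lemma}\label{corrected}
For small $\mu$, problem \eqref{defV} has a unique solution near $\beta$ in $H^\gamma$, and it depends continuously on $(x,\mu)$. As $\mu\to0$, uniformly in $x$,
$$
\|\cV-\beta\|+\sum|\kappa_l|\to0,\qquad\cV=(c_*\Theta(\cdot,x)+o(1))B\approx B.
$$
There are also $\psi_0,\dots,\psi_n\in H^\gamma$ such that $(L-f'(\cV))\psi_l$ lies in the span of the $\varphi_k$, and
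$$
\int\psi_l\varphi_k=\delta_{kl},\qquad\|\psi_l-[Z_l]/\nu_l\|\to0,\qquad|\psi_l|\lesssim B.
$$
\end{lemma}

\begin{proof}
By Lemma \ref{rescale} we can apply \eqref{LS} with $m=1$, $u^0=0$ and $S=\beta$. The data of the contraction are continuous in $(x,\mu)$, hence so is its fixed point. As $|\varphi_l|\lesssim B^p$, Proposition \ref{split} applies with $e'_\alpha=0$. Together with Lemma \ref{rescale}(ii) it gives the pointwise formula.

Lemma \ref{linear} with $S=\cV$ produces $\psi_l$. The same lemma, applied to $\psi_l-[Z_l]/\nu_l$ with the help of Lemma \ref{rescale}(i), gives the convergence. We have $\psi_l=\cG F$, where $F=f'(\cV)\psi_l-\sum c_k\varphi_k$ and the $c_k$ are bounded. By Lemma \ref{regular}, $K=\sup|\psi_l|/B$ is finite. If $K\ge1$, then $|F/K|\lesssim B^p$ and $\|F/K\|_{2_*}\lesssim1/K$. Lemma \ref{potential}(i) then gives $1\lesssim K^{-\vartheta}$, so $K$ is bounded.
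\end{proof}

\section{Proof of the main Results}

{\bf Proof of Theorem \ref{main1}.} Combine Lemma \ref{energy} with Proposition \ref{split}, taking $e''_\alpha=0$. \qed

\medskip
{\bf Proof of Theorem \ref{main2}.} We postpone two ingredients to Lemmas \ref{balance} and \ref{examples}.

{\bf Step 1.} The regular part. We treat a degenerate $u^0$ in the spirit of \cite{Br}. Since $u^0=\cG f(u^0)$, either $u^0=0$ or $\min u^0>0$. The map $w\mapsto w-\cG(f(w)-\Pi_0w)$ is $C^1$ on $C(M)$. Its derivative at $u^0$ is an injective compact perturbation of the identity. By the inverse function theorem, for $z$ near $\Pi_0u^0$ in the range of $\Pi_0$ there is a unique $w(z)$ near $u^0$ with $Lw-f(w)+\Pi_0w=z$. We set $w=w_\alpha=w(\Pi_0u_\alpha)$. Then $w\to u^0$ uniformly and in $H^\gamma$, and $w=u^0$ if $\Pi_0=0$. In all cases $0\le w\lesssim B_0$.

{\bf Step 2.} The parameters. Replace each $(x_j,\mu_j)$ by $(\exp_{x_j}(\mu_jz_j),e^{t_j}\mu_j)$, with the bases moved by parallel transport. Consider the continuous map
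$$
(z_j,t_j)_j\mapsto\Big(\int\big(u_\alpha-w-\textstyle\sum_i\cV_i\big)\varphi_{j,l}\Big)_{j,l}.
$$
By Theorem \ref{main1}(2) it converges locally uniformly to a product of $m$ copies of the corresponding Euclidean map. That map vanishes at the origin, and its derivative there is invertible because $\nu_l>0$. By degree theory our map has a zero that tends to the origin. With these new parameters,
\begin{equation}\label{ansatz}
u_\alpha=S+R,\qquad S=w+\sum\cV_j,\qquad\|R\|\to0,\qquad\int R\varphi_{j,l}=0.
\end{equation}

{\bf Step 3.} The estimates. We may assume that $\mu_1\ge\dots\ge\mu_m$. Lemma \ref{balance} with $l=0$ and the definition of $\Lambda_\alpha$ give
$$
(1-\theta)u^0(x_i)\mu_i^a+\sum_{j\ne i}T_{ij}^0\le C\Lambda_\alpha+o(\eps).
$$
As in \cite{Ba}, we multiply by $K^i$ for a large constant $K$ and sum over $i$. For $i>j$, \eqref{T} gives $K^iT^0_{ij}+K^jT^0_{ji}\ge K^j(cK-C)\eps_{ij}\ge\eps_{ij}$. Hence $\eps\lesssim\Lambda_\alpha$. Now \eqref{bal} yields $|\kappa_{i,l}|\lesssim\Lambda_\alpha$, which proves \eqref{rate1}. Estimate \eqref{rate2} follows from \eqref{Rest}.

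{\bf Step 4.} Optimality. Let $u^0$ be nondegenerate. Take $\mu_1=\mu_2=\mu$ and $d(x_1,x_2)=K_\alpha\mu$ with $K_\alpha\to\infty$. Let $\mu\to0$ so fast that
$$
\mu^a+\sup_{x\in M,\,\mu'\le2\mu}\sum_l|\kappa_l(x,\mu')|=o(K_\alpha^{-2a}).
$$
Then $\eps\approx\eps_{12}\approx K_\alpha^{-2a}$.

If $n\ge6\gamma$, let $u_\alpha$ be given by Lemma \ref{examples}(i). By \eqref{bal} and \eqref{T}, $\Gamma_\alpha\approx\eps$. For every choice of parameters we have $\Lambda_\alpha=\Gamma_\alpha+o(\eps)$, and Lemma \ref{examples}(iii) gives the lower bound.

If $n<6\gamma$, let $u_\alpha=(1+t_\alpha)(u^0+\cV_1+\cV_2)$ with $t_\alpha\to0$ and $\eps=o(t_\alpha)$. The function $S=u^0+\cV_1+\cV_2$ satisfies $\|LS-f(S)\|_*\lesssim\eps$ and $\|f(S)\|_*\approx1$. So $\Lambda_\alpha\approx\Gamma_\alpha\approx t_\alpha$. By \eqref{compare} and Lemma \ref{interact}(ii), $\Gamma_\alpha\lesssim\|u_\alpha-S'\|+\eps$ for every choice of parameters. This is the lower bound. \qed

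\begin{lemma}\label{balance}
Assume \eqref{ansatz}, with non-interfering frames and with $w$ as in Step 1. Let $e=Lu_\alpha-f(u_\alpha)$. Then
\begin{equation}\label{Rest}
\|R\|\lesssim\Gamma_\alpha+\zeta(\eps),
\end{equation}
and for $1\le i\le m$ and $0\le l\le n$,
\begin{equation}\label{bal}
-\langle e,\psi_{i,l}\rangle=\kappa_{i,l}+\delta_{l0}\,u^0(x_i)\mu_i^a+\sum_{j\ge1,\,j\ne i}T_{ij}^l+o(\eps+\Gamma_\alpha).
\end{equation}
Here $T_{ij}^l=\int f'(\cV_i)\psi_{i,l}\cV_j$ satisfies
\begin{equation}\label{T}
|T_{ij}^l|\lesssim\eps_{ij},\qquad T_{ij}^l=\big(\delta_{l0}\,c_*\Theta(x_i,x_j)+o(1)\big)\eps_{ij}\quad\text{if }\mu_i\le\mu_j.
\end{equation}
\end{lemma}

\begin{proof}
The equations for $w$ and $\cV_j$ give
\begin{equation}\label{eqR}
LR=e+f(u_\alpha)-f(w)-\sum f(\cV_j)+\sum\kappa_{j,k}\varphi_{j,k}-\Pi_0(u_\alpha-w).
\end{equation}
With $\cE=f(S)-f(w)-\sum f(\cV_j)$, this reads
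$$
(L+\Pi_0-f'(S))R-\sum\kappa_{j,k}\varphi_{j,k}=e+\cE+N(R)-\Pi_0\sum\cV_j .
$$
By \eqref{J1} and Lemma \ref{interact}(ii), $\|\cE\|_*\lesssim\zeta(\eps)$. The last term is present only if $u^0\ne0$, and then it is $O(\eps)$ because $\|B_j\|_1\lesssim\mu_j^a$. So \eqref{Rest} follows from Lemma \ref{linear} and \eqref{N}. In particular $\|R\|+\|J\|_{2_*}\lesssim\Gamma_\alpha+\eps^t$ for some $t>1/2$.

Now test \eqref{eqR} with $\psi=\psi_{i,l}$. By the orthogonality in \eqref{ansatz}, $\langle LR,\psi\rangle=\int f'(\cV_i)\psi R$. The $\kappa$ terms give $\kappa_{i,l}+o(\eps)$, because $\kappa_{j,k}\to0$ and $\int B_j^pB_i\lesssim\eps$ for $j\ne i$. The last term gives $o(\eps)$, because $\Pi_0(u_\alpha-w)\to0$ uniformly. With $v=S-\cV_i$ we obtain
$$
-\langle e,\psi\rangle=\kappa_{i,l}+\int f'(\cV_i)\psi v+\int\Psi\psi+o(\eps),
$$
where $\Psi=f(u_\alpha)-f(w)-\sum f(\cV_j)-f'(\cV_i)(v+R)$.

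We claim that $\int|\Psi|B_i=o(\eps+\Gamma_\alpha)$. Let $Y=\sum_{j\ge0,\,j\ne i}B_j$ and fix $0<\delta<\min(1,\frac{p-1}2)$. On $\{Y\le B_i\}$, Taylor's formula about $\cV_i\approx B_i$ gives
$$
|\Psi|B_i\lesssim B_i^{p-\delta}Y^{1+\delta}+B_i^{p-1}R^2+1_{\{p>2\}}B_i|R|^p .
$$
The integral of the right side is $O(\eps^{1+\delta}+\|R\|^2)=o(\eps+\Gamma_\alpha)$. On $\{Y>B_i\}$ we have
$$
|\Psi|B_i\lesssim B_i^{p-\delta}Y^{1+\delta}+\big(J+Y^{p-1}|R|+|R|^p\big)\min(B_i,Y).
$$
By \eqref{J2} the integral is $O(\eps^{1+\delta}+(\Gamma_\alpha+\eps^t)\eps^s)$ for every $s\in(0,1/2)$. Taking $s>1-t$ proves the claim.

It remains to evaluate $\int f'(\cV_i)\psi v$. By Lemma \ref{corrected}, $|f'(\cV_i)\psi|\lesssim B_i^p$ and $f'(\cV_i)\psi-\varphi_{i,l}/\nu_l\to0$ in $L^{2_*}$. By the normalization of $Z_0$, for fixed large $K$,
\begin{equation}\label{mean}
\int_{\{\rho_i\le K\mu_i\}}f'(\cV_i)\psi=\mu_i^a\big(\delta_{l0}+O(K^{-2\gamma})+o(1)\big).
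\end{equation}
As $w\to u^0$ uniformly, $w$ contributes $\delta_{l0}u^0(x_i)\mu_i^a+o(\eps)$. This proves \eqref{bal}.

The first bound in \eqref{T} is Lemma \ref{interact}(i). Suppose that $\mu_i\le\mu_j$. Since $\eps_{ij}\to0$, we have $\mu_i=o(\mu_j+d(x_i,x_j))$. So on $\{\rho_i\le K\mu_i\}$,
$$
\cV_j=(c_*\Theta(x_i,x_j)+o(1))B_j(x_i),\qquad\mu_i^aB_j(x_i)=(1+o(1))\eps_{ij}.
$$
By Lemma \ref{interact}(i), the complement contributes $(O(K^{-2\gamma})+o(1))\eps_{ij}$. We use \eqref{mean} and let $K\to\infty$.
\end{proof}

\begin{lemma}\label{examples}
Assume \eqref{H}. Fix a nondegenerate solution $u^0\ge0$ and $m\ge1$ non-interfering frames, and let $S=u^0+\sum\cV_j$.
\begin{itemize}
\item[(i)] There is a positive Palais-Smale sequence satisfying \eqref{ansatz} for which $\Gamma_\alpha\approx\sum_{i,l}|\langle e,\psi_{i,l}\rangle|$.
\item[(ii)] Suppose that $\|u_\alpha-S\|\to0$. Let $(x_j',\mu_j')$ be any parameters for which (1) and (2) of Theorem \ref{main1} hold with $U^j=\cU$. After relabeling, $\mu_j'/\mu_j\to1$ and $d(x_j',x_j)=o(\mu_j)$. The corresponding $S'$, $\cE'$ and $\kappa'$ satisfy
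\begin{equation}\label{compare}
\|e+\cE'\|_*\lesssim\|u_\alpha-S'\|+|\kappa'|.
\end{equation}
\item[(iii)] Suppose in (ii) that $n\ge6\gamma$, $m=2$, $\mu_1=\mu_2$, $d(x_1,x_2)\to0$ and $\Gamma_\alpha+|\kappa'|\lesssim\eps_{12}$. Then $\|u_\alpha-S'\|\gtrsim\zeta(\eps_{12})$.
\end{itemize}
\end{lemma}

\begin{proof}
The construction follows the Euclidean examples of \cite{FiG,DSW}.

(i) Solve \eqref{LS} and put $u_\alpha=S+R$. Then $e=-\sum c_{j,l}\varphi_{j,l}$, and the matrix $\int\varphi_{j,k}\psi_{i,l}$ tends to the identity. This gives the formula for $\Gamma_\alpha$. Proposition \ref{split} with $e'_\alpha=0$ shows that $u_\alpha\approx\sum_{j\ge0}B_j>0$.

(ii) Each new frame carries a nonzero profile, so it interferes with an old one. Every limit of the transition maps is a similarity that preserves $\cU$, hence an orthogonal map. This proves the first assertion. Estimate \eqref{compare} follows from
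$$
e+\cE'=L(u_\alpha-S')-\big(f(u_\alpha)-f(S')\big)-\sum\kappa'_{j,l}\varphi'_{j,l}.
$$

(iii) Let $\mu=\mu_1$ and $K=d(x_1,x_2)/\mu\approx\eps_{12}^{-1/2a}$. As $f$ is superadditive on $[0,\infty)$,
$$
\cE'\ge f(\cV_1'+\cV_2')-f(\cV_1')-f(\cV_2')\gtrsim\max(B_1,B_2)^{p-1}\min(B_1,B_2).
$$
So $\cE'\ge0$, and $\cE'\gtrsim\eps_{12}\mu^{-ap}2^{-4\gamma k}$ on the annuli $2^k\mu\le d(x_1,\cdot)<2^{k+1}\mu$ with $1\le2^k\le K/4$. Since $G\gtrsim d^{-2a}$,
$$
\|\cE'\|_*^2\gtrsim\int\cE'\,\cG\cE'\gtrsim\eps_{12}^2\sum_{1\le2^k\le K/4}2^{k(n-6\gamma)}\approx\zeta(\eps_{12})^2 .
$$
As $\eps_{12}=o(\zeta(\eps_{12}))$, the assertion follows from \eqref{compare}.
\end{proof}

{\bf Proof of Theorem \ref{main3}.} Let $\omega$ be as in the Appendix. In every line of the table, $\omega(\mu)+B_0\mu^a\lesssim\sigma(\mu)$. Moreover $\omega(\mu)=o(\mu^a)$ if $n<6\gamma$, and $\mu^a=o(\omega(\mu))$ if $n>6\gamma$. So Lemma \ref{expansion} gives a constant $c_1>0$ such that, uniformly in $x$,
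\begin{equation}\label{force}
\kappa_0(x,\mu)+u^0(x)\mu^a=(c_1\Phi(x)+o(1))\sigma(\mu),\qquad\kappa_l=o(\sigma(\mu))\quad(l\ge1).
\end{equation}

(1) For $\theta$ close to $1$ and $\alpha$ large, \eqref{force} shows that $\Lambda_\alpha=\Gamma_\alpha$. The two inequalities then follow from \eqref{rate1}, \eqref{rate2} and \eqref{force}. If $\gamma\le1/2$ or $h^{(1)}=0$, Lemma \ref{expansion} gives $\|\cV_j-V_j\|\lesssim\omega(\mu_j)\lesssim\Gamma_\alpha$.

(2) If $\Phi(x_0)=0$, take a single frame $(x_0,\mu)$. If $\Phi(x_0)<0$, take two frames with the same scale $\mu$, one centered at $x_0$, at a distance such that $c_*\eps_{12}=-c_1\Phi(x_0)\sigma(\mu)$. This distance tends to zero, since $\mu^{2a}=o(\sigma(\mu))$ outside the last line of the table. Let $u_\alpha$ be given by Lemma \ref{examples}(i). By \eqref{bal}, \eqref{T} and \eqref{force}, $\Gamma_\alpha=o(\sigma(\mu))$. So the first inequality fails, for every choice of parameters by Lemma \ref{examples}(ii). If $\Phi(x_0)<0$ and $n\ge6\gamma$, Lemma \ref{examples}(iii) gives $\|u_\alpha-S'\|\gtrsim\zeta(\sigma(\mu))$. So the second inequality fails as well. \qed

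\section{Appendix}

Here we work under the hypotheses of Theorem \ref{main3}; note that $2a>1$. Set
$$
\omega(t)=t^{2\gamma}\ \ (n>4\gamma),\quad\omega(t)=t^{2\gamma}\log(2+1/t)\ \ (n=4\gamma),\quad\omega(t)=t^{2a}\ \ (n<4\gamma).
$$
Let $\tau(t)=\omega(t)+\|h^{(1)}\|_\infty t$. Then $t^2+\tau(t)^2=o(\omega(t))$ as $t\to0$.

By Joshi and S\'a Barreto \cite[Theorems 1.2 and 1.3]{JS}, the operator $P_\gamma-(-\Delta_{\hat h})^\gamma$ has order $2\gamma-1$. Its principal symbol $\mathfrak b$ is a linear combination, with constant coefficients, of $h^{(1)}(\xi,\xi)|\xi|^{2\gamma-3}$ and $(\trace h^{(1)})|\xi|^{2\gamma-1}$. Let $A_y$ be the inverse Fourier transform of $-\mathfrak b(y,\xi)|\xi|^{-4\gamma}$. It is even and homogeneous of degree $1-2a$, and it has zero mean on spheres if $\trace h^{(1)}=0$.

By the heat kernel expansion, the kernel of $(-\Delta_{\hat h})^{-\gamma}$ is $c_0d^{-2a}$ up to terms two orders less singular. Hence the kernel of the operator $E$ in Lemma \ref{green} is
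$$
c_0d^{-2a}+A_y(\exp_y^{-1}y')+O(d^{2-2a}+|\log d|),
$$
and the error is continuous if $2a<2$. The latter holds whenever $n\le4\gamma$.

If $n<4\gamma$, all terms of \eqref{neumann} after $E$ have continuous kernels. If $n\ge4\gamma$, they are $o(\omega(d)d^{-2a})$, except for $-EQE$. Since $Q$ is continuous, the composition formula for Riesz kernels shows that the kernel of $-EQE$ is $(-c_2Q(y)+o(1))\omega(d)d^{-2a}$ with $c_2>0$. For $n>4\gamma$, $c_2|z|^{4\gamma-n}$ is the kernel of $(-\Delta)^{-2\gamma}$. Thus, uniformly as $d=d(y,y')\to0$,
\begin{equation}\label{Gexp}
G(y,y')=c_0d^{-2a}+A_y(\exp_y^{-1}y')+G_1(y,y'),\quad G_1=(\Phi_0(y)+o(1))\,\omega(d)d^{-2a}.
\end{equation}
Here $\Phi_0=-c_2Q$ if $n\ge4\gamma$. If $n<4\gamma$, this formula defines the continuous function $\Phi_0=\mathfrak m$.

\begin{lemma}\label{expansion}
There is $c_3>0$ such that, uniformly in $x$ as $\mu\to0$,
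$$
\kappa_l(x,\mu)=\big(\delta_{l0}\,c_3\Phi_0(x)+o(1)\big)\omega(\mu),\qquad\|\cV-\cG f(\beta)\|\lesssim\tau(\mu).
$$
If $n=6\gamma$, then $c_3\Phi_0=-Q/2$.
\end{lemma}

\begin{proof}
Let $V=\cG f(\beta)$ and $\chi_l=\cG\varphi_l$. In normal coordinates on the ball of radius $2r_0$ about $x$, the kernel of $\cG$ with respect to Lebesgue measure is
\begin{equation}\label{Gcoord}
c_0|y-y'|^{-2a}+A_x(y'-y)+G_1(y,y')+O\big((|y|+|y'|)^2|y-y'|^{-2a}\big).
\end{equation}
We also have, for every bounded $r>0$,
\begin{equation}\label{G1}
|G_1(y,y')|\lesssim\omega(r)\big(r^{-2a}+|y-y'|^{-2a}\big).
\end{equation}
Apply \eqref{Gcoord} to $f(\beta)$ and to $\varphi_l$, at a point with $|y|\le r_0$. The first term gives $\beta$ and $[Z_l]$, up to a cutoff error $O(\mu^{ap})$. By \eqref{conv}, and \eqref{G1} with $r=\rho(y)$, the next two terms give $O(B\tau(\rho))$. The last term gives $O(B\rho^2)$. To see this, use \eqref{conv} where $\rho(y')\le2\rho(y)$, and use $|y-y'|\ge\rho(y')/2$ and $n>2$ elsewhere. Outside the ball of radius $r_0$ we have $\tau(\rho)\approx1$. Hence
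\begin{equation}\label{Vbeta}
|V-\beta|+|\chi_l-[Z_l]|\lesssim B\tau(\rho)\quad\text{on }M.
\end{equation}
Now $\tau(\rho)\lesssim\tau(\mu)(\rho/\mu)^{\max(1,2\gamma)}$, with $\max(1,2\gamma)<ap$. Also $\tau(\rho)^2\lesssim\omega(\mu)(\rho/\mu)^{2\gamma}$. Scaling and dominated convergence give
\begin{equation}\label{small}
\|B^p\tau(\rho)\|_{2_*}\lesssim\tau(\mu),\qquad\int B^{p+1}\big(\tau(\rho)^2+\rho^2\big)=o(\omega(\mu)).
\end{equation}
The function $R=\cV-V$ tends to zero and solves
$$
(L-f'(V))R+\sum\kappa_k\varphi_k=f(V)-f(\beta)+N(R),\qquad\int R\varphi_l=\int(\beta-V)\varphi_l .
$$
By Lemma \ref{linear} with $S=V$, and by \eqref{N}, \eqref{Vbeta} and \eqref{small}, we get $\|R\|\lesssim\tau(\mu)$.

Next we test \eqref{defV} with $\chi_l$. Since $\int f(\beta)\chi_l=\int V\varphi_l$ and $\int(\cV-\beta)\varphi_l=0$,
$$
\sum_k\kappa_k\int\varphi_k\chi_l=\int(V-\beta)\varphi_l+\int\Big(\big(f(\cV)-f(\beta)\big)\chi_l-(\cV-\beta)\varphi_l\Big).
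$$
The matrix on the left tends to $\nu_l\delta_{kl}$. On the ball of radius $r_0$ we have $\varphi_l=f'(\beta)[Z_l]$ and $\cV\approx\beta\approx B$. So the last integrand is $O(B^{p+1}\tau(\rho)^2+B^{p-1}R^2)$ there, and trivially also outside. Its integral is $o(\omega(\mu))$.

Finally we insert \eqref{Gcoord} into $\int(V-\beta)\varphi_l$. The cutoff, the volume element and the last term of \eqref{Gcoord} contribute $o(\omega(\mu))$, by \eqref{small}. If $\gamma<1/2$, the term $A_x$ contributes $O(\mu)=o(\omega(\mu))$. If $\gamma\ge1/2$ it contributes zero. Indeed $A_x$ is then even with zero spherical means, $f(\beta)$ and $\varphi_0$ are radial, and $\varphi_l$ is odd for $l\ge1$.

Let $s=\min(2\gamma,2a)$. By \eqref{Gexp}, \eqref{G1} with $r=\mu$, and dominated convergence, the term $G_1$ contributes
$$
\omega(\mu)\Big(\Phi_0(x)\iint|z-z'|^{s-2a}\,\big(f'(\cU)Z_l\big)(z)\,\cU(z')^p\,dz\,dz'+o(1)\Big).
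$$
The double integral vanishes for $l\ge1$ by parity. Write $Z_0=c\,\partial_\lambda|_{\lambda=1}\lambda^{-a}\cU(\cdot/\lambda)$ with $c>0$. By scaling, the double integral for $l=0$ equals
$$
\frac{cs}2\iint|z-z'|^{s-2a}\,\cU(z)^p\,\cU(z')^p\,dz\,dz'>0,
$$
while $\nu_0=\int f'(\cU)Z_0=ca\int\cU^p$. This proves the expansion. For $n>4\gamma$ it gives $c_2c_3=\gamma\int\cU^2\big/\big(a\int\cU^p\big)$, which equals $1/2$ when $n=6\gamma$.
\end{proof}

\end{document}
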